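\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{result}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\de}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
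\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Sharp Exponents for the Homoclinic Splitting Matrix]{Sharp Exponents for the Homoclinic Splitting Matrix of the Rapidly, Quasiperiodically Forced Pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a pendulum coupled to $d$ fast rotators by a trigonometric polynomial. The $j$th singular value of the homoclinic splitting matrix is shown to be at most $e^{-(1-o(1))m_j}$, where $m_j$ is the $j$th successive minimum of an explicit function on $\Z^d$. We prove that, for typical parameters, all $d$ bounds are attained, including the constants in the exponents. This gives transversality of the homoclinic intersection, and the logarithmic asymptotics of the splitting determinant, for any number of fast frequencies and in a regime where the Melnikov approximation fails.
\end{abstract}

\maketitle

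\section{Main Concepts and Results}

\subsection{Background and history}
Arnold's mechanism of instability \cite{Arnold} rests on transversal intersections of the stable and unstable manifolds, or whiskers, of invariant tori. Near a simple resonance the standard model is a slow pendulum, with Lyapunov exponent $g$, coupled with strength $\lambda$ to $d$ rotators. The angles between the whiskers are then exponentially small as $g\to0$.

Upper bounds have a long history; see \cite{Gallavotti,Simo,Sauzin,LMS,Rudnev,DGS}. For frequencies with Diophantine exponent $\nu$, the typical bound is $\exp(-cg^{-1/(\nu+1)})$. Our starting point is the theorem of Stenlund \cite{Stenlund}, who obtained this bound for the splitting matrix when the coupling is a trigonometric polynomial in the rotator angles and $\lambda g^{-6}$ is small.

The known lower bounds for several fast frequencies come from showing that the first order in $\lambda$, the Melnikov term, dominates. This requires a coupling that contains the nearly resonant harmonics from the outset. Such bounds exist for the golden mean \cite{DGJS,GGMdom}, for two frequencies with a ratio of constant type \cite{DGGconstant}, and for three cubic frequencies \cite{DGGcubic}. They concern the largest distance between the whiskers. The determinant of the splitting matrix is harder to control, as stressed in \cite{GGMdom}; for two frequencies with a quadratic ratio, see \cite{DGGquadratic}.

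If the coupling is a trigonometric polynomial, the nearly resonant harmonics first appear at an order in $\lambda$ that tends to infinity as $g\to0$. Sim\'o \cite{Simo} and Sim\'o and Valls \cite{SimoValls} found, formally and numerically for two frequencies, that these harmonics still govern the splitting. For trigonometric polynomials and \emph{one} fast frequency there are rigorous asymptotic formulas; see \cite{GGM,BSM} and the recent \cite{Gulkanov}. With two or more fast frequencies and $\lambda$ a power of $g$, we know of no earlier lower bound. Here we prove matching upper and lower bounds in that situation.

\subsection{The model}
Following \cite{Stenlund}, let
\[
\mathcal H(\phi,\psi,I,A)=\tfrac12I^2+g^2\cos\phi+\tfrac12A^2-\lambda f(\phi,\psi),\qquad(\phi,\psi)\in\T\times\T^d.
\]
We take $0<g\le1$; any bounded range of $g$ reduces to this one by rescaling time. The function $f=\sum_qf_q(\phi)e^{iq\cdot\psi}$ is real-analytic and even, $f(-\phi,-\psi)=f(\phi,\psi)$. We put $|q|=\sum_i|q_i|$ and say that $f$ has degree at most $N$ if $f_q=0$ for $|q|>N$. The frequency vector satisfies, for some $a,\nu>0$,
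\begin{equation}\label{eq:dio}
|\omega\cdot q|\ge a|q|^{-\nu}\qquad(q\in\Z^d\setminus\{0\}).
\end{equation}
It is \emph{badly approximable} if one can take $\nu=d-1$.

With $U=-g^2\cos\phi+\lambda f$ and $\de=(\de_\phi,\de_\psi)$, the equations of motion are $(\ddot\phi,\ddot\psi)=\de U$. The unstable whisker is described by a number $\gamma$ and a function $X^u=(\Phi^u,\Psi^u)$ of $(z,\theta)$, analytic near $[0,1]\times\T^d$, which solve
\begin{equation}\label{eq:main}
\el^2X=\de U(F),\qquad F=X+(0,\theta),\qquad\el=\omega\cdot\de_\theta+\gamma z\de_z,
\end{equation}
with the normalization $X^u(1,0)=(\pi,0)$. The angles on the whisker are $F^u$ and the momenta are $(0,\omega)+Y^u$, where $Y^u=\el X^u$. For $\lambda=0$ we have $\gamma=g$ and $X^u=X^0=(\Phi^0,0)$ with $\Phi^0(z)=4\arctan z$. The reflection $T(z,\theta)=(z^{-1},-\theta)$ gives the stable whisker:
\begin{equation}\label{eq:sym}
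F^s=(2\pi,0)-F^u\circ T,\qquad Y^s=Y^u\circ T.
\end{equation}
The two whiskers meet at $(z,\theta)=(1,0)$, and the \emph{splitting matrix} is the $d\times d$ matrix
\[
\Upsilon(t)=\de_\theta(Y^u_\Psi-Y^s_\Psi)(e^{\gamma t},\omega t),\qquad\Upsilon=\Upsilon(0).
\]
We denote the singular values of $\Upsilon$ by $s_1\ge\dots\ge s_d$. The intersection is transversal in the energy surface exactly when $s_d>0$. All our estimates carry over to $\Upsilon(t)$ for fixed $t$; see Remark~\ref{rem:time}.

\subsection{Main theorems}
For $\cN:\Z^d\setminus\{0\}\to[0,\infty)$, the $j$th \emph{successive minimum} $m_j(\cN)$ is the infimum of those $m$ for which $\{\cN\le m\}$ contains $j$ linearly independent vectors. When $f$ has degree at most $N$, we write
\[
\ell(q)=\lceil|q|/N\rceil.
\]
The harmonic $q$ cannot appear before the order $\lambda^{\ell(q)}$.

\begin{result}[Upper bounds]\label{thm:upper}
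Let $f$ be analytic and bounded for $|\im\phi|<\eta$, $|\im\psi_i|<\eta'$. Fix $\sigma\in(0,\eta')$ and $\vartheta\in(0,\pi/2)$ with $\sin\vartheta<\tanh(\eta/2)$. There are $c,C>0$ with the following property. Suppose that $0<|\lambda|\le cg^2$, or that $f_0$ is constant and $0<|\lambda|\le cg$. Then the whiskers exist, and for $1\le j\le d$:
\begin{enumerate}
\item[(a)] $s_j\le C|\lambda|e^{-m_j(\cN)}$, where $\cN(q)=\vartheta|\omega\cdot q|/g+\sigma|q|$;
\item[(b)] if $f$ has degree at most $N$, then $s_j\le Ce^{-m_j(\cN)}$, where now
\[
\cN(q)=\vartheta|\omega\cdot q|/g+\ell(q)\log(c/|\lambda|).
\]
\end{enumerate}
In case \textup{(b)} we have in particular, with $c_*=(\nu+1)(a\vartheta)^{1/(\nu+1)}(\nu N)^{-\nu/(\nu+1)}$,
\begin{equation}\label{eq:explicit}
\|\Upsilon\|\le C\exp\Bigl(-c_*\,g^{-1/(\nu+1)}\bigl(\log(c/|\lambda|)\bigr)^{\nu/(\nu+1)}\Bigr).
\end{equation}
\end{result}

Part (a) removes the polynomial hypothesis from the main theorem of \cite{Stenlund}, and replaces the smallness of $\lambda g^{-6}$ by that of $\lambda g^{-2}$. For $j=1$, estimates of this kind are known from the Hamilton--Jacobi approach \cite{Sauzin,LMS,Rudnev}. Part (b) gains an unbounded factor in the exponent, even if $\lambda g^{-2}$ is held fixed. Our main results say that (b) is optimal.

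To state them, let $(\lambda,g)$, with $\lambda>0$, run through any sequence such that
\begin{equation}\label{eq:regime}
\lambda g^{-2}\to0,\qquad gL\to0,\qquad\text{where }L=\log(1/\lambda).
\end{equation}
The second condition only excludes couplings as small as $e^{-c/g}$. For instance, $\lambda=g^p$ is allowed for every $p>2$. Put
\begin{equation}\label{eq:norm}
\|q\|=\frac\pi2\,\frac{|\omega\cdot q|}g+L\,\ell(q),\qquad m_j=m_j(\|\cdot\|).
\end{equation}
Fix $N'\ge1$. By a \emph{random polynomial of degree $N$} we mean
\[
f=\sum_{|n|\le N',\ |k|\le N}a_{n,k}\cos(n\phi+k\cdot\psi),
\]
with one term for each pair $\pm(n,k)$, and with independent coefficients uniform in $[-1,1]$.

\begin{result}[Sharpness for every Diophantine frequency]\label{thm:generic}
Let $\omega$ satisfy \eqref{eq:dio} and let $f$ be a random polynomial of degree $N\ge d$. Then, along \eqref{eq:regime},
\begin{equation}\label{eq:sharp}
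\frac{-\log s_j}{m_j}\longrightarrow1\quad\text{in probability}\qquad(1\le j\le d).
\end{equation}
\end{result}

\begin{result}[Arbitrary degree and explicit couplings]\label{thm:explicit}
Let $d\ge2$, and let $\omega$ be either badly approximable or drawn uniformly from $[1,2]^d$. Let $(\lambda,g_0)$ satisfy \eqref{eq:regime} and draw $g$ uniformly from $[g_0,2g_0]$, all random choices being independent. Then \eqref{eq:sharp} holds in both of the following cases.
\begin{enumerate}
\item[(a)] $f$ is a random polynomial of any degree $N\ge1$.
\item[(b)] $N=1$ and $f=\zeta f^*$, where $\zeta$ is uniform in $[-1,1]$ and
\[
f^*=f^*_0(\phi)+\sum_{i=1}^d\sum_na_{n,i}\cos(n\phi+\psi_i)
\]
is any fixed even trigonometric polynomial such that, for each $i$, we have $a_{n,i}\ne0$ for some $n>0$ and for some $n<0$.
\end{enumerate}
\end{result}

\begin{remark}
If the terms of $f$ independent of $\psi$ are absent, both theorems hold, with the same proofs, when $\lambda g^{-2}\to0$ is weakened to $\lambda g^{-1}\to0$.
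\end{remark}

Thus, with probability tending to one, the intersection is transversal and
\[
|\det\Upsilon|=e^{-(1+o(1))(m_1+\dots+m_d)}.
\]
For badly approximable $\omega$, every $m_j$ is of order $g^{-1/d}L^{(d-1)/d}$, so the exponent in \eqref{eq:explicit} has the right order. The Melnikov matrix, by contrast, is $O(e^{-c/g})$. Case (b) includes the Arnold-type coupling $(1-\cos\phi)\sum_i\cos\psi_i$.

Sections~\ref{sec:whiskers} and~\ref{sec:size} prove Theorem~\ref{thm:upper}, also for complex $f$. For the lower bounds we find one Taylor coefficient, in the parameters of $f$, that is large for reasons of sign. Subharmonicity then shows that the upper bound is nearly attained for most real parameters.

\section{Analytic Continuation of the Whiskers}\label{sec:whiskers}

\subsection{Graded norms}
Fix $\vartheta\in(0,\pi/2)$, $\varsigma\in(0,1]$ and $\rho>0$. For $0\le r\le\rho$ let
\[
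\U_r=\{0\}\cup\{e^\tau:\re\tau<1+r,\ |\im\tau|+\varsigma\re\tau<\vartheta+r\}.
\]
These are star-shaped neighbourhoods of $[0,1]$, and $\dist(\U_{r-\delta},\C\setminus\U_r)\ge c\delta$. We require that
\begin{equation}\label{eq:strip}
\sup_{z\in\U_\rho}\frac{2|\im z|}{1+|z|^2}<\tanh\frac\eta2.
\end{equation}
The fraction equals $\tanh\frac12|\im\Phi^0(z)|$, and also $|\sin\im\tau|/\cosh\re\tau$. Hence \eqref{eq:strip} holds for small $\varsigma,\rho$ under the hypothesis of Theorem~\ref{thm:upper}. For entire $f$ we may take any $\vartheta<\pi/2$ and $\varsigma=1$, with $\rho$ small and $\eta$ large.

A \emph{weight} is an even function $w:\Z^d\setminus\{0\}\to[g^{-1},\infty)$ such that $w(p+q)\le w(p)w(q)$ whenever $p,q,p+q\ne0$. For $u=\sum_qu_q(z)e^{iq\cdot\theta}$ with analytic coefficients, and for $j=0,1,2$, set
\[
\|u\|_{j,r}=g^{-j}\sup_{\U_r}|u_0|+\sum_{q\ne0}w(q)e^{r|q|}\sup_{\U_r}|u_q|.
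\]
For vectors and matrices we add the norms of the entries. Angles will be measured with $j=0$, momenta with $j=1$, and forces with $j=2$. In this section and the next, constants may depend on $d,a,\nu,|\omega|,\vartheta,\varsigma,\rho,\eta$, but \emph{not on $g$ or $w$}.

Since $g^{-2}\le w(q)w(-q)$, we have
\begin{equation}\label{eq:product}
\|uv\|_{i+j,r}\le\|u\|_{i,r}\|v\|_{j,r}\qquad(i+j\le2).
\end{equation}
Cauchy's estimates hold in each norm. Moreover, since $(\el u)_0=\gamma z\de_zu_0$,
\begin{equation}\label{eq:raise}
\|\el u\|_{j+1,r-\delta}\le C\delta^{-1}\|u\|_{j,r}\qquad(j=0,1;\ |\gamma|\le2g).
\end{equation}
The next lemma, proved in Appendix~\ref{app}, goes in the opposite direction.

\begin{lemma}\label{lem:divisors}
Let $|\gamma/g-1|\le\varsigma/4$, $k\in\{-1,0,1\}$ and $j\in\{1,2\}$. Suppose that the coefficient of $z^{-k}$ in $v_0$ vanishes, a condition that is void for $k=1$. Then $(\el+k\gamma)u=v$ has a unique solution satisfying the same condition, and
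\[
\|u\|_{j-1,r-\delta}\le C\delta^{-\nu-1}\|v\|_{j,r}.
\]
\end{lemma}

\subsection{Construction of the solution}
We replace $\lambda f$ by an even analytic function $V$, possibly complex-valued, such that
\begin{equation}\label{eq:small}
g^{-2}\sup_{|\im\phi|<\eta}|V_0|+\sum_{q\ne0}w(q)e^{2\rho|q|}\sup_{|\im\phi|<\eta}|V_q|\le\mu.
\end{equation}

\begin{proposition}\label{prop:whiskers}
If $\mu$ is smaller than a positive constant, then \eqref{eq:main} has a normalized solution $(X^u,\gamma)$, analytic in $V$, with
\[
\|X^u-X^0\|_{0,\rho/2}+|\gamma/g-1|\le C\mu.
\]
The form $Y^u\cdot dF^u$ is closed, and the energy is constant on the whisker.
\end{proposition}

\begin{proof}
We adapt the Newton method of Salamon and Zehnder \cite{SZ}. Let $D$ and $\nabla$ denote the Jacobian and the gradient in $(z,\theta)$. For a pair $(X,\gamma)$ put
\[
\E=\el^2X-\de U(F),\quad Y=\el X,\quad M=DF,\quad P=DY,\quad\Xi=M^TP-P^TM,
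\]
and $\Gamma=\diag(\gamma,0,\dots,0)$. Assume that $\|X-X^0\|_{0,r}$, $\|D(X-X^0)\|_{0,r}$ and $|\gamma/g-1|$ are below a small constant. Then $M$ is close to $\diag(4/(1+z^2),\one)$, so $\|M^{\pm1}\|_{0,r}\le C$. By Taylor expansion at $(\Phi^0,\theta)$ and \eqref{eq:product}, the map $X\mapsto\de U(F)$ is analytic and bounded from a fixed $\|\cdot\|_{0,r}$-ball around $X^0$ into $\|\cdot\|_{2,r}$. At $(X^0,g)$ we have $\|\E\|_{2,\rho}\le C\mu$.

Differentiation gives $P=\el M+M\Gamma$ and $D\E=\el P+P\Gamma-\de^2U(F)M$. Given an increment $(X',\gamma')$, write
\begin{equation}\label{eq:xi}
X'=M\xi,\qquad\chi=(\el-\Gamma)\xi+\gamma'(z,0).
\end{equation}
To first order, $Y$ changes by $P\xi+M\chi$, and $\E$ changes by
\begin{equation}\label{eq:linear}
(D\E)\xi+P\chi+\el(M\chi)=(D\E)\xi+M^{-T}\bigl[\Xi\chi+(\el+\Gamma)(M^TM\chi)\bigr].
\end{equation}

By Lemma~\ref{lem:divisors} there is a function $S$ such that $\el S-\frac12Y\cdot Y-U(F)$ is constant. Since $\nabla\el=(\el+\Gamma)\nabla$, we obtain
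\[
M^T\E=(\el+\Gamma)(M^TY-\nabla S).
\]
In particular $M^T\E$ satisfies the solvability conditions of Lemma~\ref{lem:divisors}. Let $v$ be the resulting solution of $(\el+\Gamma)v=-M^T\E$. Then $M^TY-\nabla S+v$ lies in the kernel of $\el+\Gamma$ and is therefore constant. Antisymmetrizing its Jacobian gives
\begin{equation}\label{eq:defect}
\Xi=(Dv)^T-Dv.
\end{equation}

Set $\chi=(M^TM)^{-1}(v+(0,b))$, with $b\in\C^d$ chosen so that the last $d$ components of $\chi$ have zero average at $z=0$. This is a linear system for $b$ whose matrix is close to $\one$. Let $\gamma'$ be the coefficient of $z$ in the average of the first component of $\chi$. Then \eqref{eq:xi} can be solved for $\xi$, again by Lemma~\ref{lem:divisors}. If $e=\|\E\|_{2,r}$, then after decreasing $r$ by $\delta$ each of
\[
\|v\|_1,\quad\|\Xi\|_1,\quad|b|/g,\quad\|\chi\|_1,\quad|\gamma'|/g,\quad\|\xi\|_0,\quad\|X'\|_0,\quad\|DX'\|_0
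\]
is at most $C\delta^{-C}e$. By \eqref{eq:linear}, the error of $(X+X',\gamma+\gamma')$ equals
\begin{multline*}
(D\E)\xi+M^{-T}\Xi\chi+2\gamma'z\de_z\el X'+(\gamma'z\de_z)^2(X+X')\\
-\bigl[\de U(F+X')-\de U(F)-\de^2U(F)X'\bigr].
\end{multline*}
By \eqref{eq:product} and \eqref{eq:raise}, its norm $\|\cdot\|_{2,r-2\delta}$ is at most $C\delta^{-C}e^2$. For small $\mu$, the iteration with $\delta=2^{-n}\rho/16$, $n\ge0$, therefore converges at $r=3\rho/4$. The increments sum to $O(\mu)$, and the limit is analytic in $V$.

There is $(\tau_*,\theta_*)=O(\mu)$ with $F(e^{\tau_*},\theta_*)=(\pi,0)$. We normalize the solution by passing to $F(e^{\tau_*}z,\theta+\theta_*)$. As $\E=0$, \eqref{eq:defect} gives $\Xi=0$, which means that $Y\cdot dF$ is closed. The energy is annihilated by $\el$ and hence constant.
\end{proof}

\begin{remark}[Uniqueness]\label{rem:unique}
At $(X^0,g)$, the expression \eqref{eq:linear} vanishes only if $\gamma'=0$ and $\xi=(c_0z,c_1,\dots,c_d)$ with constants $c_i$. The condition $X'(1,0)=0$ then forces $\xi=0$. So along any analytic family starting at $V=0$, the Taylor coefficients of a normalized solution starting at $(X^0,g)$ are uniquely determined. Our solution is therefore independent of $w,\vartheta,\varsigma,\rho$, is real for real $V$, and continues the one used in \cite{Stenlund}.
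\end{remark}

\section{Size of the Splitting Angles}\label{sec:size}

\subsection{The splitting potential}
The use of a splitting potential goes back to Eliasson \cite{Eliasson}. We construct one by Sauzin's method of straightening a characteristic vector field \cite{Sauzin}, and read off its Fourier coefficients at complex times as in Lazutkin \cite{Lazutkin}. We abbreviate $\omega_q=\omega\cdot q/g$.

\begin{proposition}\label{prop:potential}
Assume \eqref{eq:small} with $\mu$ small. There is a function $\cS(\theta)=\sum_q\cS_qe^{iq\cdot\theta}$, analytic in $V$, such that
\begin{gather}
\sum_{q\ne0}|q|^2w(q)e^{\vartheta|\omega_q|}|\cS_q|\le C,\label{eq:fourier}\\
\Upsilon=(\one+O(\sqrt\mu))\,\cS''(0)\,(\one+O(\sqrt\mu)).\label{eq:hessian}
\end{gather}
\end{proposition}

\begin{proof}
Put $z=e^{\gamma\tau/g}$, so that $\el=g\de_\tau+\omega\cdot\de_\theta$ and $T(\tau,\theta)=(-\tau,-\theta)$. From now on $D$, $\nabla$ and $M=DF^u$ refer to $(\tau,\theta)$. In the norms we replace $\U_r$ by the rectangle $\{|\re\tau|<r,\ |\im\tau|<\vartheta+r\}$. We start with $r=\rho/8$ and halve $r$ a fixed number of times without further mention. By Taylor's formula and \eqref{eq:product}, the substitution $u\mapsto u\circ(\id+h)$ is bounded from $\|\cdot\|_{j,r}$ to $\|\cdot\|_{j,r/2}$, and Lipschitz in $h$, as long as $\|h\|_{0,r/2}$ is small.

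\emph{Step 1: the difference of the momenta.} Both $F^u$ and $F^s$ are $O(\mu)$-close in $\|\cdot\|_0$ to $(\Phi^0(e^\tau),\theta)$. The contraction principle gives $h_1$ with $\|h_1\|_0\le C\mu$ and $F^s\circ(\id+h_1)=F^u$. By \eqref{eq:sym}, $F^u$ and $F^s$ agree to first order at the origin, so $h_1(0)=0$ and $Dh_1(0)=0$. Let
\[
\Delta=Y^u-Y^s\circ(\id+h_1).
\]
Then $\|\Delta\|_1\le C\mu$ by \eqref{eq:raise}. The closed forms $Y^u\cdot dF^u$ and $Y^s\cdot dF^s$ have the same periods, by \eqref{eq:sym}. Hence
\begin{equation}\label{eq:Sigma}
M^T\Delta=\nabla\Sigma
\end{equation}
for a periodic function $\Sigma$, which we normalize by $\Sigma(0)=0$. The whiskers have the same energy, and $(0,\omega)+Y^u=M(g,\omega)$. Thus $M(g,\omega)\cdot\Delta=\frac12\Delta\cdot\Delta$, that is,
\begin{equation}\label{eq:transport}
(\el+B\cdot\nabla)\Sigma=0,\qquad B=-\tfrac12(M^TM)^{-1}\nabla\Sigma.
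\end{equation}

\emph{Step 2: $B$ is small compared with $g$.} Let $e(r)=\|\nabla\Sigma\|_{0,r}$. We know that $e\le C\mu$, and that the average of $\nabla\Sigma$ is $O(\mu g)$. Solving \eqref{eq:transport} for $\omega\cdot\de_\theta\Sigma$ and using \eqref{eq:dio}, we get for $r'\le r$
\[
e(r'-\delta)\le C\mu g+C\delta^{-\nu-1}\bigl(e(r')^2+g\,e(r')\bigr).
\]
Suppose that $e(r/2)>\sqrt\mu\,g$. Then on $[r/2,r]$ the function $\tilde e=e/\sqrt\mu$ satisfies $\tilde e(r'-\delta)\le C\delta^{-\nu-1}\tilde e(r')^2$. Since $\tilde e(r)\le C\sqrt\mu$, iteration gives $e(r/2)=0$, a contradiction. Therefore $\|B\|_0\le C\sqrt\mu\,g$.

\emph{Step 3: straightening.} A right inverse of $\el$ is given by
\[
(\mathcal Iv)_q(\tau)=g^{-1}\int_{i(\vartheta+r)\sgn\omega_q}^\tau e^{-i\omega_q(\tau-\tau')}v_q(\tau')\,d\tau'.
\]
The exponential has modulus at most one on the segment of integration, so $\|\mathcal Iv\|_{0,r}\le Cg^{-1}\|v\|_{0,r}$. The same is true of the right inverse $\mathcal Iv-(\mathcal Iv)(0)$. By Step~2 and the contraction principle, the problem
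\[
\el h=B\circ G,\qquad G=\id+h,\qquad h(0)=0
\]
has a solution with $\|h\|_0\le C\sqrt\mu$. Now \eqref{eq:transport} gives $\el(\Sigma\circ G)=0$, so
\begin{equation}\label{eq:S}
\Sigma\circ G=\sum_q\cS_q\,e^{iq\cdot\theta-i\omega_q\tau}.
\end{equation}
Since $\|\Sigma\circ G\|_0\le C$, evaluating the coefficients at $\tau=\pm i\vartheta$ proves \eqref{eq:fourier}.

\emph{Step 4: the Hessian.} Let $J:\C^d\to\C^{d+1}$ be the inclusion $J\theta=(0,\theta)$, and let $\Theta(\tau,\theta)=\theta-\omega\tau/g$. At the origin we have $\Delta=0$ and $Dh_1=0$. Hence \eqref{eq:Sigma} and \eqref{eq:S} give
\[
\Upsilon=J^TM^{-T}\Sigma''J=\bigl(\Theta\,DG^{-1}M^{-1}J\bigr)^T\,\cS''(0)\,\bigl(\Theta\,DG^{-1}J\bigr).
\]
Derivatives in $\theta$ have zero average, and $w\ge g^{-1}$. So $MJ$ and $DG\,J$ both equal $J+O(\sqrt\mu\,g)$, and the same holds for $M^{-1}J$ and $DG^{-1}J$. Since $\Theta J=\one$ and $\Theta=O(g^{-1})$, we obtain \eqref{eq:hessian}.
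\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
If $f_0$ is constant, we may assume that it is zero. Take $V=\lambda f$, and
\[
w(q)=(c/|\lambda|)e^{\sigma|q|}\quad\text{in case (a)},\qquad w(q)=(c/|\lambda|)^{\ell(q)}\quad\text{in case (b)}.
\]
These are weights because $|\lambda|\le cg$. If $\sigma+2\rho<\eta'$, then \eqref{eq:small} holds with $\mu=O(c)$, so Proposition~\ref{prop:potential} applies for small $c$. In the sum
\begin{equation}\label{eq:sum}
\cS''(0)=-\sum_q\cS_q\,qq^T,
\end{equation}
the terms with $\cN(q)<m_j(\cN)$ form a matrix of rank less than $j$. By \eqref{eq:fourier}, the remaining terms have total norm at most $C|\lambda|e^{-m_j(\cN)}$ in case (a), and $Ce^{-m_j(\cN)}$ in case (b). Together with \eqref{eq:hessian}, this bounds $s_j$. Finally, \eqref{eq:explicit} follows by minimizing $a\vartheta g^{-1}y^{-\nu}+N^{-1}y\log(c/|\lambda|)$ over $y>0$.\qed

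\begin{remark}\label{rem:time}
Along the homoclinic trajectory, the matrix $Q(t)=\de_\theta(X^u-X^s)$ solves $\ddot Q=(\de^2U)Q$ with $Q(0)=0$. The $\Psi$-rows of $\dot Q(0)$ form $\Upsilon$. By conservation of energy the remaining row is $-I^{-1}A^T\Upsilon$, where $I\ge g$. Since the $\Psi$-rows of $\de^2U$ are $O(\lambda)$, we get $\Upsilon(t)=(\one+O(\lambda/g))\Upsilon$ for each fixed $t$.
\end{remark}

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

\subsection{Reduction to a single perturbation}
From now on $f$ is a trigonometric polynomial, $\varsigma=1$, and $w(q)=(c/\lambda)^{\ell(q)}$. For each fixed $q\ne0$, \eqref{eq:regime} gives $|\omega_q|/L\to\infty$. Consequently
\begin{equation}\label{eq:scales}
\log(1/g)\le L=o(m_1),\qquad L\to\infty.
\end{equation}
Choose $q_1,\dots,q_d$ successively, with $q_j$ minimizing $\|q\|$ outside the span of its predecessors. Then $\|q_j\|=m_j$.

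The proof of Theorem~\ref{thm:upper} applies to complex coefficients, and $\vartheta$ can be taken arbitrarily close to $\pi/2$. Hence, uniformly on the polydisc $|a_{n,k}|<3$,
\begin{equation}\label{eq:upper}
s_j\le e^{-(1-o(1))m_j}.
\end{equation}
Write $\tr_j$ for the sum of the principal $j\times j$ minors of a matrix. Since $|\tr_j\Upsilon|\le Cs_1\cdots s_j$, it suffices in view of \eqref{eq:upper} to prove that
\begin{equation}\label{eq:goal}
\log|\tr_j\Upsilon|\ge-(m_1+\dots+m_j)-o(m_j)
\end{equation}
with probability tending to one. We shall use the Cauchy--Binet formula in the form
\begin{equation}\label{eq:CB}
\tr_j\Bigl(\sum_qc_q\,qq^T\Bigr)=\sum_{\{p_1,\dots,p_j\}}\det(p_i\cdot p_k)_{i,k}\;c_{p_1}\cdots c_{p_j}.
\end{equation}
The Gram determinant is zero for dependent vectors and at least one otherwise. We also need two standard facts from potential theory, whose proofs are recalled in Appendix~\ref{app}.

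\begin{lemma}\label{lem:potential}
\textup{(i)} Let $u\le0$ be plurisubharmonic on $\{|z_i|<3\}\subset\C^n$, and let $|z_i^*|\le1$ for all $i$. Then $\int_{[-1,1]^n}|u|\le C_n|u(z^*)|$.

\textup{(ii)} Let $\Pi$ be analytic on $\{|\kappa|\le R\}$, where $R\ge16$, and suppose that $\Pi(0)\ne0$ and $|\Pi|\le e^H|\Pi(0)|$. Then $\int_1^2\log^-|\Pi(\kappa)/\Pi(0)|\,d\kappa\le CH/\log R$ with an absolute constant $C$.
\end{lemma}

Apply (i) to $\log|\tr_j\Upsilon|$ minus the upper bound supplied by \eqref{eq:upper}. By Markov's inequality, it is then enough to prove \eqref{eq:goal} for \emph{one} complex $f$ with $|a_{n,k}|\le1$. This $f$ may depend on $\lambda$, $g$ and $j$.

\subsection{A rotator with positive harmonics}
Let $p(y)=\sum_{k=1}^N(N+1-k)y^k$, and let $b>0$ be small. The increasing solution of $\dot\psi^2=1+b\,p(\cos\psi)$ with $\psi(0)=0$ has the form $\psi_b(\Omega t)$. Here $\Omega=1+O(b)$, and $\psi_b(\theta)-\theta$ is odd, $2\pi$-periodic, analytic in $(b,\theta)$, and $O(b)$.

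\begin{lemma}\label{lem:rotator}
For every $n\in\Z$, the $n$th Fourier coefficient of $1+\cos\psi_b$ is at least $c\,(cb)^{\lceil|n|/N\rceil}$.
\end{lemma}

\begin{proof}
The even function $y=\cos\psi_b=\sum_ny_ne^{in\theta}$ satisfies
\[
-\Omega^2y''=y+\tfrac b2\,\tfrac d{dy}\bigl[(y^2-1)p(y)\bigr].
\]
The coefficients of $y^3,\dots,y^{N+2}$ in $(y^2-1)p(y)$ are at least one. We have $y_0=O(b)$ and $y_{\pm1}=\frac12+O(b)$. Expanding around $y_0$, we obtain
\begin{equation}\label{eq:rotator}
y_n=\frac b{\Omega^2n^2-\beta_1}\sum_{k=2}^{N+1}\beta_k\bigl((y-y_0)^k\bigr)_n\qquad(|n|\ge2),
\end{equation}
where $\beta_1=1+O(b)$ and $1\le\beta_k\le C$ for $k\ge2$. Regard $y_{\pm1}$ and the $\beta_k$ as given. The right side of \eqref{eq:rotator} is then a contraction of the unit ball of $\ell^1(\{|n|\ge2\})$ which preserves nonnegativity. Hence $y_n\ge0$ for all $n\ne0$.

Keeping one term in \eqref{eq:rotator}, we get $y_{n+1}\ge cbn^{-2}y_{n'+1}y_{n''+1}$ whenever $n',n''\ge0$ and $1\le n-n'-n''\le N$. The numbers $A_l=\min_{0\le n\le lN}y_{n+1}$ therefore satisfy $A_0\ge\frac13$ and
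\[
A_l\ge cb\,l^{-2}A_{l'}A_{l''}\qquad(l'+l''=l-1).
\]
Iterate this with $l',l''\le l/2$. There are $l$ steps in all, and $\sum_{2^i\le l}2^i\log(l/2^i)\le Cl$. Thus $A_l\ge c(cb)^l$, which proves the lemma.
\end{proof}

\subsection{A Melnikov matrix of definite sign}
Take $b=c\lambda$, and for complex $\zeta$ define $f$, up to an irrelevant constant, by
\[
\lambda f=\sum_{i=1}^dv_i(\psi_i)+\lambda\zeta(1-\cos\phi)W(\psi),
\]
where
\[
v_i=\frac{b\omega_i^2}{2\Omega^2}\,p(\cos\psi_i),\qquad W=\prod_{i=1}^d(1+\cos\psi_i)-1.
\]
Since $N\ge d$, this $f$ has degree at most $N$. Its coefficients lie in the unit polydisc if $c$ is small and $|\zeta|\le c$.

For $\zeta=0$ the system decouples. By Remark~\ref{rem:unique}, we then have $\gamma=g$, $\Upsilon=0$, and
\[
F^u=F^s=(\Phi^0(z),\psi_b(\theta_1),\dots,\psi_b(\theta_d)).
\]
Put $\widetilde W(\theta)=W(\psi_b(\theta_1),\dots,\psi_b(\theta_d))$. Lemma~\ref{lem:rotator} gives
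\begin{equation}\label{eq:Wq}
\widetilde W_q\ge c\,(c\lambda)^{\ell(q)+d}\qquad(q\ne0).
\end{equation}

We compute $\de_\zeta\Upsilon$ at $\zeta=0$. Let $E_i^{u,s}(z,\theta)$ be the value of the rotator energy $\frac12A_i^2-v_i(\psi_i)$ on the whiskers. It is constant for $\zeta=0$. The equations of motion thus give, at $\zeta=0$,
\[
\el\,\de_\zeta E_i^u=\lambda\omega_i(1-\cos\Phi^0)\,\de_{\theta_i}\widetilde W.
\]
Integrating this and using $E_i^s=E_i^u\circ T$, we find
\[
\de_\zeta(E_i^u-E_i^s)(1,\theta)=\lambda\omega_i\,\de_{\theta_i}\int_{-\infty}^\infty\frac{2\,\widetilde W(\theta+\omega t)}{\cosh^2gt}\,dt.
\]
At the homoclinic point $\de_\theta F^u=\de_\theta F^s$, so there $\de_{\theta_k}(E_i^u-E_i^s)=A_i\Upsilon_{ik}$. For $\zeta=0$ we have $A_i=\omega_i\psi_b'(0)$. Therefore
\[
\de_\zeta\Upsilon\big|_{\zeta=0}=-\sum_{q\ne0}c_q\,qq^T,\qquad c_q=\frac\lambda{g\psi_b'(0)}\,\frac{2\pi\omega_q}{\sinh(\pi\omega_q/2)}\,\widetilde W_q.
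\]
All the $c_q$ are positive, and $c_{q_i}\ge e^{-(1+o(1))m_i}$ by \eqref{eq:Wq} and \eqref{eq:scales}. By \eqref{eq:CB}, the coefficient of $\zeta^j$ in $\tr_j\Upsilon$ has modulus at least $c_{q_1}\cdots c_{q_j}$. Cauchy's inequality now gives \eqref{eq:goal} at some point of the circle $|\zeta|=c$. This proves Theorem~\ref{thm:generic}.\qed

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

Here no definite matrix is available. Instead, we vary $g$ so that a single term dominates in \eqref{eq:CB}, and estimate its factors one at a time. Throughout this section,
\[
g=\kappa g_0,\qquad m=g_0^{-1/d}L^{(d-1)/d}.
\]
All assertions are meant to hold far enough along the sequence \eqref{eq:regime}.

\subsection{Reduction to a single harmonic}
If $\omega$ is badly approximable, there are constants $c_n>0$, $n\ge1$, such that
\begin{equation}\label{eq:bad}
|\omega\cdot q|\ge c_n\,g_0m\qquad\text{for }0<|q|\le nm/L.
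\end{equation}
For random $\omega$, the event $|\omega\cdot q|\le\varepsilon$ has probability $O(\varepsilon/|q|)$, and $g_0m=(m/L)^{1-d}$. Hence, with probability $1-O(\delta)$, \eqref{eq:bad} holds with $c_n=\delta n^{-d-1}$, and \eqref{eq:dio} holds with $a=\delta$ and $\nu=d$. Our estimates depend on $\omega$ only through these constants and a bound on $|\omega|$. So we may assume \eqref{eq:dio} and \eqref{eq:bad} in both cases.

By \eqref{eq:bad}, $m_1\ge cm$. The function \eqref{eq:norm} differs by at most $L=o(m)$ from a norm whose unit ball has volume at least $cm^{-d}$. Minkowski's second theorem then gives $m_d\le Cm$. Let $\mathcal Q$ be the set of $q\ne0$ with $\|q\|\le2m_d$ for some $\kappa\in[1,2]$. By packing, its cardinality is bounded. Call $q\in\mathcal Q$ \emph{relevant} if it is one of $\pm q_1,\dots,\pm q_d$ for some $\kappa\in[1,2]$.

\begin{proposition}\label{prop:harmonic}
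Let $\delta>0$, and let $\vartheta$ be sufficiently close to $\pi/2$. For each relevant $q$, and for all $\kappa\in[1,2]$ outside a set of measure $\delta$,
\[
\sup|\cS_q+\cS_{-q}|\ge e^{-\|q\|-\delta m}.
\]
The supremum is over complex $|a_{n,k}|\le1$ in case \textup{(a)}, and over complex $|\zeta|\le1$ in case \textup{(b)}.
\end{proposition}

Let us first deduce the theorem. Fix a small $\delta>0$. If $q,q'\in\mathcal Q$ and $q\ne\pm q'$, then $\|q\|-\|q'\|$ is affine in $1/\kappa$. Its slope has modulus at least $cm$, by \eqref{eq:bad} applied to $q\pm q'$. So with probability $1-O(\delta)$, all these differences have modulus at least $\delta m$. In that event, any $j$ independent vectors other than $\pm q_1,\dots,\pm q_j$ satisfy
\begin{equation}\label{eq:tuples}
\|p_1\|+\dots+\|p_j\|\ge m_1+\dots+m_j+\delta m.
\end{equation}
Indeed, after sorting we have $\|p_i\|\ge m_i$ for all $i$, and $p_i\ne\pm q_i$ for some $i$.

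Apply Proposition~\ref{prop:harmonic} with $\delta^3$ in place of $\delta$. Take $\vartheta$ so close to $\pi/2$ that \eqref{eq:fourier} gives
\begin{equation}\label{eq:tail}
\sum_{q\ne0}|q|^2e^{(1-\delta^3)\|q\|}|\cS_q|\le C
\end{equation}
on the polydisc of radius $3$. By Lemma~\ref{lem:potential}(i) and Markov's inequality, with probability $1-O(\delta)$ we have $|\cS_q+\cS_{-q}|\ge e^{-\|q\|-\delta^2m}$ for all relevant $q$. Group $q$ with $-q$ in \eqref{eq:sum} and apply \eqref{eq:CB}. The term $\{q_1,\dots,q_j\}$ has modulus at least $\exp(-m_1-\dots-m_j-d\delta^2m)$. By \eqref{eq:tuples} and \eqref{eq:tail}, all other terms together contribute at most $\exp(-m_1-\dots-m_j-\delta m/2)$. In view of \eqref{eq:hessian} and \eqref{eq:upper}, this gives $s_j\ge e^{-m_j-\delta m}$ with probability $1-O(\delta)$, and the theorem follows.

The rest of the section proves Proposition~\ref{prop:harmonic}.

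\subsection{The first order at which a harmonic appears}
Fix a relevant $q$, with its sign chosen so that $\omega\cdot q>0$. Reversing some of the angles $\psi_i$ preserves the hypotheses, so we may assume that $q\in\N^d$, where $0\in\N$. Let $\mathcal K=\{k\in\N^d:0<|k|\le N\}$, and consider the family
\begin{equation}\label{eq:family}
V=\zeta_0f_0(\phi)+\sum_{k\in\mathcal K}\zeta_k\bigl(f_k(\phi)e^{ik\cdot\psi}+f_k(-\phi)e^{-ik\cdot\psi}\bigr),\qquad|\zeta_0|,|\zeta_k|\le\lambda.
\end{equation}
In case (a) we take $f_0=0$ and $f_k=\frac12\cos\phi$. In case (b) we take the Fourier coefficients of $f^*$. In both cases the lowest harmonic of $f_k$, $k\in\mathcal K$, is $c_ke^{-in_k\phi}$ with $n_k\ge1$ and $c_k\ne0$.

For a multi-index $\beta$, put $q(\beta)=\sum_k\beta_kk$. In $V$, the coefficient of $\zeta^\beta$ contains only harmonics $p$ with $|p_i|\le q(\beta)_i$ for all $i$. This property is preserved by sums, products, limits, and operations that act on each harmonic separately. It therefore holds for all the periodic functions constructed in Sections~\ref{sec:whiskers} and~\ref{sec:size}. For such a function $u$ and $\beta\in\N^{\mathcal K}$, let $[u]_\beta$ be the coefficient of $\zeta^\beta e^{iq(\beta)\cdot\theta}$ at $\zeta_0=0$. Then
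\begin{equation}\label{eq:leading}
[uv]_\beta=\sum_{\beta'+\beta''=\beta}[u]_{\beta'}[v]_{\beta''}.
\end{equation}

Choose $\alpha\in\N^{\mathcal K}$ with $q(\alpha)=q$ and $|\alpha|=\ell(q)$. We write $\ell=\ell(q)$, and note that $\ell=O(m/L)=o(m)$. For $\beta\le\alpha$, in the componentwise order, subadditivity gives $\ell(q(\beta))=|\beta|$. Cauchy's inequality in $\zeta$ and our choice of $w$ thus imply
\begin{equation}\label{eq:tame}
|[u]_\beta|\le C^{|\beta|}\|u\|_0\qquad(\beta\le\alpha).
\end{equation}
Also by Cauchy's inequality, the supremum in Proposition~\ref{prop:harmonic} is at least $\lambda^\ell|[\cS+\cS\circ T]_\alpha|$. In case (b), where all the variables in \eqref{eq:family} equal $\lambda\zeta$, this uses the fact that $\zeta^\alpha$ is the only monomial of degree $\ell$ that can carry the harmonics $\pm q$. Put
\[
x_\beta=\omega\cdot q(\beta)/g_0,\qquad x=x_\alpha,
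\]
so that $cm\le x\le Cm$. Our task is to prove that, for most $\kappa$,
\begin{equation}\label{eq:task}
e^{\pi x/2\kappa}\,\bigl|[\cS+\cS\circ T]_\alpha\bigr|\ge e^{-\delta m}.
\end{equation}

Relevance enters as follows. Let $0<\beta<\alpha$, meaning that $\beta\le\alpha$ and $\beta\ne0,\alpha$. If $x_\beta$ were in $[0,x]$, we would have $\|q\|=\|q(\beta)\|+\|q(\alpha-\beta)\|$ for every $\kappa$. Then $q$ would be a sum of two strictly shorter vectors, which is impossible for any $q_j$. Applying \eqref{eq:bad} to $q(\beta)$ and $q(\alpha-\beta)$, we obtain $b=cm\le x/2$ such that
\begin{equation}\label{eq:gap}
\dist(x_\beta,[0,x])\ge2b\qquad(0<\beta<\alpha).
\end{equation}

\subsection{The equations near the singularity}
Fix a constant $K\ge6(x+b)/b$ and a small constant $y_0>0$. Set
\[
y_1=y_0/K,\qquad R=\frac1{(K+2)y_0}\ge16,
\]
and take any $\vartheta\in[\pi/2-y_1,\pi/2)$. From here on, constants $C$ and terms $o(m)$ may depend on $y_0$ and $\vartheta$; the numbers $b/m$ and $K$ do not. Factors such as $C^\ell$, $g_0^{-1}$ and $|x_\beta|$ are at most $e^{o(m)}$. We call a quantity \emph{negligible} if its modulus is at most $e^{-(x+b/2)y_0+o(m)}$.

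Introduce the variable $y$ by $\tau=i\pi/2-i\kappa y$, and restrict it to $y_1\le|y|\le1/R$. Then $\el$ acts on the harmonic $q(\beta)$ as $ig_0(\de_y+x_\beta)$, and
\[
e^{-i\Phi^0(e^\tau)}=-4\kappa^{-2}E,\qquad E=\tfrac14\kappa^2\cot^2(\kappa y/2).
\]
Let $\Lambda_k=c_k(-4/\kappa^2)^{n_k}$. For $X=X^u$ or $X^s$ and $\beta\ne0$, write
\[
[X]_\beta=\Lambda^\beta(iu_\beta,-iv_\beta),\qquad Z_\beta=(u_\beta,v_\beta),\qquad Z=(u,v)=\sum_{\beta\ne0}Z_\beta t^\beta,
\]
where $t=(t_k)_{k\in\mathcal K}$ are formal variables. By \eqref{eq:leading}, equation \eqref{eq:main} says that $g_0^2(\de_y+x_\beta)^2Z_\beta$ is the coefficient of $t^\beta$ in $\de_Z\mathcal U$, where
\begin{equation}\label{eq:innerU}
\mathcal U=g_0^2\Bigl(2Ee^u+\frac{\kappa^4}{8E}e^{-u}\Bigr)+\sum_{k\in\mathcal K}t_k\bigl((Ee^u)^{n_k}+\kappa^2r_k\bigr)e^{k\cdot v}.
\end{equation}
Here $r_k$ is a fixed polynomial in $\kappa^2$ and $(Ee^u)^{\pm1}$, coming from the other harmonics of $f_k$. Separating the linear term, we get
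\begin{equation}\label{eq:inner}
(\de_y+x_\beta)^2Z_\beta-\mathcal WZ_\beta=g_0^{-2}\mathcal R_\beta,\qquad\mathcal W=\diag\Bigl(2E+\frac{\kappa^4}{8E},0,\dots,0\Bigr).
\end{equation}
The term $\mathcal R_\beta$ is the coefficient of $t^\beta$ in $\mathcal R(t,Z)$, where $\mathcal R$ is a convergent series with $\mathcal R(0,0)=0$ and $\de_Z\mathcal R(0,0)=0$. It involves only the $Z_{\beta'}$ with $\beta'<\beta$.

The system \eqref{eq:inner} is analytic in $\kappa$ on the \emph{whole disc} $|\kappa|\le R$. There $\mathcal W$ is bounded, and $\mathcal R$ has a convergent majorant independent of $g_0$, $y$ and $\kappa$. We control the small divisors by the classical argument of Siegel and Brjuno \cite{Siegel,Brjuno}, in the following form; see Appendix~\ref{app}.

\begin{lemma}\label{lem:siegel}
Let $\mathcal F(t,\varrho)$ be a convergent series with nonnegative coefficients and $\mathcal F(0,0)=\de_\varrho\mathcal F(0,0)=0$. Suppose that $\varrho(t)=\sum_{\beta\ne0}\varrho_\beta t^\beta$ satisfies
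\[
0\le\varrho_\beta\le\max\bigl(1,|\omega\cdot q(\beta)|^{-2}\bigr)\,\mathcal F(t,\varrho(t))_\beta
\]
for all $\beta\ne0$. Then $\varrho_\beta\le C^{|\beta|}$, with $C$ depending only on $\mathcal F,a,\nu,N$.
\end{lemma}

Put $P_\beta=x_\beta^{-1}(\de_y+x_\beta)Z_\beta$. We call a solution of \eqref{eq:inner} \emph{tame} on a set if $|Z_\beta|+|P_\beta|\le C^{|\beta|}$ there for $0<\beta\le\alpha$. Let $\kappa\in[1,2]$. Since $\im\tau\pm\re\tau=\pi/2-\kappa(\re y\mp\im y)$, Proposition~\ref{prop:whiskers} and \eqref{eq:tame} show that
\begin{equation}\label{eq:domains}
Z^u\text{ is tame for }\re y-\im y\ge y_1,\qquad Z^s\text{ is tame for }\re y+\im y\ge y_1.
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
Let $[y_-,y_+]$ be a segment in $\{y_1\le|y|\le1/R\}$ with $|\arg(y_+-y_-)|\le\pi/4$.
\begin{enumerate}
\item[(i)] There is a solution of \eqref{eq:inner} on the segment which is analytic in $\kappa$ and tame, uniformly for $|\kappa|\le R$.
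\item[(ii)] For two tame solutions with the same $\kappa$, the values of $(Z_\beta,P_\beta)$ differ by at most $C^{|\beta|}\chi(y)$, where
\[
\chi(y)=e^{-b_+\re(y-y_-)}+e^{-b\re(y_+-y)}.
\]
One may take $b_+=b$ for all $\beta\le\alpha$, and $b_+=x+b$ for $\beta<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gap}, $\dist(x_\beta,[-b,b_+])\ge c|x_\beta|$ for the nonzero indices in question. Write $|p|_\chi=\sup|p|/\chi$. Integrating from $y_-$ if $x_\beta>0$, and from $y_+$ if $x_\beta<0$, we find for any function $p$ that
\[
|p|_\chi\le|p(y_\mp)|+C|x_\beta|^{-1}|(\de_y+x_\beta)p|_\chi.
\]
Apply this to the equations $(\de_y+x_\beta)Z_\beta=x_\beta P_\beta$ and $(\de_y+x_\beta)P_\beta=x_\beta^{-1}(\mathcal WZ_\beta+g_0^{-2}\mathcal R_\beta)$. The term with $\mathcal W$ can be absorbed, because $|x_\beta|\ge b\to\infty$. We obtain the linear estimate
\begin{equation}\label{eq:apriori}
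|Z_\beta|_\chi+|P_\beta|_\chi\le C\bigl(|Z_\beta(y_\mp)|+|P_\beta(y_\mp)|\bigr)+C|\omega\cdot q(\beta)|^{-2}|\mathcal R_\beta|_\chi.
\end{equation}
It also holds with $\chi$ replaced by $1$.

For (i), solve \eqref{eq:inner} recursively with zero data at $y_\mp$. Tameness follows from \eqref{eq:apriori} with $\chi=1$ and Lemma~\ref{lem:siegel}.

For (ii), let $C_0^{|\beta|}$ bound both solutions, and let $\varrho_\beta$ be $C_0^{|\beta|}$ plus the $\chi$-norm of the difference of the pairs $(Z_\beta,P_\beta)$. Put $\varrho_\beta=0$ for the indices not under consideration. If $\mathcal F$ majorizes $\mathcal R$, then the $\chi$-norm of the difference of the two $\mathcal R_\beta$ is at most $(\varrho\,\de_\varrho\mathcal F(t,\varrho))_\beta$. Apply \eqref{eq:apriori} to the difference, and then Lemma~\ref{lem:siegel} to the series $C\varrho\,\de_\varrho\mathcal F+C\sum_{\beta\ne0}C_0^{|\beta|}t^\beta$.
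\end{proof}

\subsection{Analytic interpolation in $g$}
Consider the two segments
\[
J^\pm=y_0+e^{\pm i\pi/4}[-Ky_0,Ky_0],
\]
and let $Z^\pm$ be the solutions on them given by Lemma~\ref{lem:compare}(i). With $\mathbf e=(1,\dots,1)\in\R^d$, define
\begin{equation}\label{eq:Pi}
\Pi(\kappa)=e^{xy_0}\,\mathbf e\cdot(\de_y+x)(v_\alpha^+-v_\alpha^-)(y_0).
\end{equation}
This function is analytic for $|\kappa|\le R$, and $|\Pi|\le e^{xy_0+o(m)}$ there. By Lemma~\ref{lem:compare}(ii) with $b_+=b$, and by the choice of $K$, replacing $Z^\pm$ by any other tame solutions on $J^\pm$ changes $e^{-xy_0}\Pi$ only negligibly.

\begin{lemma}\label{lem:link}
For $\kappa\in[1,2]$,
\[
i|q|\,e^{\pi x/2\kappa}\,[\cS+\cS\circ T]_\alpha=2g_0\Lambda^\alpha\,\Pi(\kappa)+O\bigl(e^{-by_0/2+o(m)}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\bar X=X^u-X^s$ and $\bar Y=Y^u-Y^s$. By \eqref{eq:domains}, both $Z^u$ and $Z^s$ are tame on the horizontal segments from $\re y=2y_1$ to $\re y=(K+1)y_0$ with $|\im y|\le y_1$. Apply Lemma~\ref{lem:compare}(ii) with $b_+=x+b$. For $|y-y_0|\le y_1$ we have
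\[
\chi(y)\le e^{-(x+b)(y_0-3y_1)}+e^{-b(K-1)y_0},
\]
which is negligible. Hence $[\bar X]_\beta$ and $[\bar Y]_\beta$ are negligible on this disc for all $\beta<\alpha$.

In the notation of Section~\ref{sec:size}, the mean value formula gives $\Delta=\bar Y-B_1\bar X$, where
\[
B_1=\Bigl(\int_0^1DY^s\circ(\id+\xi h_1)\,d\xi\Bigr)\Bigl(\int_0^1DF^s\circ(\id+\xi h_1)\,d\xi\Bigr)^{-1}.
\]
The matrices $B_1$ and $M$ are bounded in $\|\cdot\|_0$. For $V=0$, the $\Psi$-rows of $B_1$ vanish, and $M$ is diagonal with lower block $\one$. By \eqref{eq:Sigma}, \eqref{eq:leading} and \eqref{eq:tame}, the quantities
\[
[\nabla\Sigma]_\beta\quad(\beta<\alpha)\qquad\text{and}\qquad iq\,[\Sigma]_\alpha-[\bar Y_\Psi]_\alpha
\]
are therefore negligible on a disc of fixed radius around $y_0$.

Next, $\Sigma\circ G-\Sigma=\sum_{n\ne0}(\de^n\Sigma)\,h^n/n!$, with derivatives in $(\tau,\theta)$. As $h$ vanishes for $V=0$, the coefficient $[\,\cdot\,]_\alpha$ of this sum involves only $|n|\le\ell$, and only $[\de^n\Sigma]_\beta$ with $\beta<\alpha$. Cauchy's estimates and \eqref{eq:tame} cost a factor $C^\ell$, so this coefficient is negligible at $y_0$. By \eqref{eq:S}, it follows that up to a negligible error
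\[
iq\,e^{\pi x/2\kappa-xy_0}[\cS]_\alpha=[\bar Y_\Psi]_\alpha(y_0)=g_0\Lambda^\alpha(\de_y+x)(v^u_\alpha-v^s_\alpha)(y_0).
\]

By \eqref{eq:sym}, $\bar X\circ T=\bar X$ and $\bar Y\circ T=-\bar Y$. Thus $\nabla(\Sigma\circ T)=(M\circ T)^T(\bar Y+(B_1\circ T)\bar X)$. Repeating the argument for $\Sigma\circ T$ and $T\circ G\circ T$ gives the same formula for $[\cS\circ T]_\alpha$. Finally, $Z^u$ is tame on $J^+$ and $Z^s$ on $J^-$, by \eqref{eq:domains}, so they may replace $Z^\pm$ in \eqref{eq:Pi}. Taking the scalar product with $\mathbf e$ completes the proof.
\end{proof}

\subsection{Positivity at $\kappa=0$}
It remains to bound $\Pi$ from below at one point. We use positivity in the Borel plane, an idea employed for one fast frequency in \cite{GS,Gulkanov}. The positivity of series with a one-sided spectrum is familiar from the semi-standard map \cite{GP}. In our setting, it is the gap \eqref{eq:gap} that makes these ideas applicable.

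\begin{lemma}\label{lem:positive}
$|\Pi(0)|\ge e^{-o(m)}$.
\end{lemma}

\begin{proof}
For $\kappa=0$ we have $E=y^{-2}$, and \eqref{eq:innerU} becomes
\begin{equation}\label{eq:toda}
\mathcal U=2g_0^2y^{-2}e^u+\sum_{k\in\mathcal K}t_k\,y^{-2n_k}e^{n_ku+k\cdot v}.
\end{equation}
We look for solutions of the form $Z_\beta=\int_0^{\infty e^{\pm i\pi/4}}e^{-\xi y}\widehat Z_\beta(\xi)\,d\xi$. Products become convolutions, $y^{-2n}$ becomes $\epsilon_n(\xi)=\xi^{2n-1}/(2n-1)!$, and \eqref{eq:inner} becomes
\begin{equation}\label{eq:borel}
(x_\beta-\xi)^2\widehat Z_\beta=(2\epsilon_1*\widehat u_\beta,0)+g_0^{-2}\widehat{\mathcal R}_\beta.
\end{equation}

Let $\mathcal T$ be the union of the rays $\arg\xi=\pm\pi/4$ and the triangle $|\im\xi|\le\re\xi\le x+b$. Consider functions that are continuous on $\mathcal T$ and analytic in its interior, with the norm $\sup(1+|\xi|^2)e^{-y_1|\xi|}|\cdot|$. Up to a constant, this norm is submultiplicative under convolution. By \eqref{eq:gap}, $|x_\beta-\xi|\ge c|x_\beta|$ on $\mathcal T$ for $0<\beta<\alpha$. On the two rays this holds also for $\beta=\alpha$. So \eqref{eq:borel} is solved recursively by Neumann series, and Lemma~\ref{lem:siegel} gives
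\[
|\widehat Z_\beta|\le C^{|\beta|}e^{y_1|\xi|}\quad(\beta<\alpha),\qquad|\widehat{\mathcal R}_\alpha|\le C^\ell e^{y_1|\xi|}\qquad\text{on }\mathcal T.
\]
The same bound holds for $\widehat Z_\alpha$ on the rays.

If $y\in J^\pm$ and $\arg\xi=\pm\pi/4$, then $\re(\xi y)=|\xi|y_0/\sqrt2$. The two Laplace integrals are therefore tame solutions on $J^\pm$, and we may use them in \eqref{eq:Pi}. Let $\widehat r$ be the sum of the $v$-components of $\widehat{\mathcal R}_\alpha$. Up to a negligible error,
\[
e^{-xy_0}\Pi(0)=g_0^{-2}\Bigl(\int_0^{\infty e^{i\pi/4}}-\int_0^{\infty e^{-i\pi/4}}\Bigr)\frac{e^{-\xi y_0}\,\widehat r(\xi)}{x-\xi}\,d\xi.
\]
Move the contour across the triangle. The new contour lies in $\re\xi\ge x+b$, and its contribution is negligible. The residue at $\xi=x$ gives
\begin{equation}\label{eq:residue}
\Pi(0)=2\pi i\,g_0^{-2}\,\widehat r(x)+O\bigl(e^{-by_0/2+o(m)}\bigr).
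\end{equation}

All coefficients of \eqref{eq:toda}, as a series in $y^{-2}$, $t$ and $Z$, are nonnegative. By \eqref{eq:borel} and induction, the components of $\widehat Z_\beta$, $\beta<\alpha$, are thus nonnegative on $[0,x]$. We may therefore bound $\widehat r(x)$ from below by a single term.

List the elements of $\mathcal K$, with multiplicities $\alpha_k$, as $k_1,\dots,k_\ell$, in such a way that the partial sums of the numbers $\omega\cdot k_i$ stay bounded. This is possible because the total $\omega\cdot q$ is bounded: whenever one is available, choose a term of sign opposite to the current sum. Let $\beta^i$ be the multi-index of $k_1,\dots,k_i$. Then $g_0|x_{\beta^i}-\xi|\le C$ on $[0,x]$, so on this interval
\[
\widehat u_{\beta^1}\ge c\,\epsilon_{n_{k_1}},\qquad\widehat u_{\beta^i}\ge c\,\epsilon_{n_{k_i}}*\widehat u_{\beta^{i-1}}\quad(1<i<\ell),\qquad\widehat r\ge\epsilon_{n_{k_\ell}}*\widehat u_{\beta^{\ell-1}}.
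\]
Hence $\widehat r(x)\ge c^\ell\epsilon_n(x)$, where $n=\sum_k\alpha_kn_k=O(\ell)$. Since $x\ge2n$, we have $\epsilon_n(x)\ge1$. So $\widehat r(x)\ge c^\ell=e^{-o(m)}$, and \eqref{eq:residue} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harmonic}]
By Lemma~\ref{lem:positive}, we can apply Lemma~\ref{lem:potential}(ii) to $\Pi$ with $H=xy_0+o(m)$. Markov's inequality shows that $|\Pi(\kappa)|\ge e^{-by_0/4}$ for all $\kappa\in[1,2]$ outside a set of measure at most $C_1K/\log R+o(1)$, where $C_1$ is absolute. For these $\kappa$, Lemma~\ref{lem:link} bounds the left side of \eqref{eq:task} from below by $e^{-by_0/4-o(m)}$. It remains to choose $y_0$ so small that $by_0\le\delta m$ and $C_1K/\log R\le\delta/2$.
\end{proof}

\section{Discussion}

The two terms of \eqref{eq:norm} have separate origins. Producing the harmonic $q$ costs $\lambda^{\ell(q)}$, and integrating it along the separatrix costs $e^{-\pi|\omega\cdot q|/2g}$. Each order costs $\lambda$ rather than $\lambda g^{-2}$, because negative powers of $g$ arise only from averages over $\theta$. The graded norms of Section~\ref{sec:whiskers} keep track of exactly this.

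For general $f$, the range $|\lambda|\le cg^2$ is the natural one: if $f=\cos\phi$ and $\lambda=g^2$, there is no hyperbolic torus. For constant $f_0$ we expect the range $|\lambda|\le cg$ to be optimal as well, since second-order averaging creates a potential of size $\lambda^2$, as for Kapitza's pendulum. We do not prove this.

Some exceptional set is unavoidable in the lower bounds, since $\Upsilon=0$ when $f$ does not depend on $\phi$. Our method bounds the measure of this set but does not locate it. It also gives only logarithmic asymptotics.

Two cases remain open. The first is \eqref{eq:sharp} for $N<d$ and a \emph{fixed} Diophantine $\omega$ that is not badly approximable. Many terms of \eqref{eq:CB} may then have comparable exponents, and we do not control their signs. The second is that of specific one-sided couplings such as $\sum_i\cos(\phi+\psi_i)$. For these, some $n_k$ in \eqref{eq:toda} are negative, and the proof of Lemma~\ref{lem:positive} does not apply.

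\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:divisors}]
On the $q$th harmonic the operator is $\mathcal A=i\omega\cdot q+\gamma(z\de_z+k)$. It multiplies $z^n$ by a number of modulus at least $c(|\omega\cdot q|+|n+k|g)$. This proves uniqueness, and it takes care of the Taylor terms of degree $0$ and $1$ in $v_q$. The remainder $\tilde v$ satisfies $|\tilde v(z)|\le C|z|^2\sup|v_q|$. Since $|\im\gamma|\le\varsigma\re\gamma$, each $\U_r$ is invariant under $z\mapsto ze^{\gamma t}$ for $t\le0$. Hence
\[
\mathcal A^{-1}\tilde v(z)=\int_{-\infty}^0e^{(i\omega\cdot q+k\gamma)t}\,\tilde v(ze^{\gamma t})\,dt
\]
is bounded by $Cg^{-1}\sup|v_q|$. This suffices for $q=0$. For $q\ne0$ we use the identity
\[
i\omega\cdot q\,\mathcal A^{-1}\tilde v=\tilde v-\gamma\mathcal A^{-1}(z\de_z+k)\tilde v.
\]
By the previous bound and Cauchy's estimate, its right side is at most $C\delta^{-1}\sup_{\U_r}|v_q|$ on $\U_{r-\delta}$. Finally, $|\omega\cdot q|^{-1}e^{-\delta|q|}\le C\delta^{-\nu}$ by \eqref{eq:dio}.
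\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
(i) Treating one variable at a time, we may assume that $n=1$. By the Riesz representation, $-u$ is the sum of a nonnegative harmonic function and a Green potential of the disc of radius $3$. Harnack's inequality handles the former. For the latter, it suffices to note that the Green function satisfies $\int_{-1}^1\mathcal G(z,z')\,dz\le C\mathcal G(z^*,z')$ for all $z'$. If $|z'|\le2$, the left side is bounded above and the right side is bounded below. If $|z'|>2$, this is again Harnack's inequality.

(ii) By Jensen's formula, $\Pi$ has at most $2H/\log R$ zeros $\kappa_i$ in $|\kappa|\le\sqrt R$. Write
\[
\log|\Pi(\kappa)/\Pi(0)|=\sum_i\log|1-\kappa/\kappa_i|+u(\kappa).
\]
On $|\kappa|=R$ the sum is nonnegative, so $u\le H$ throughout the disc. As $u$ is harmonic in $|\kappa|<\sqrt R$ and $u(0)=0$, Harnack's inequality gives $u\ge-8H/\sqrt R$ on $[1,2]$. Moreover, $\int_1^2\log^-|1-\kappa/\kappa_i|\,d\kappa$ is bounded independently of $\kappa_i$. The claim follows.
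\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:siegel}]
Iterating the hypothesis bounds $\varrho_\beta$ by a sum over rooted trees. A node with $n$ entering lines carries a monomial $t^{\beta'}\varrho^n$ of $\mathcal F$. A line carries the sum of the multi-indices in its subtree, together with the corresponding divisor. By the assumptions on $\mathcal F$, the indices of the lines are nonzero and increase strictly towards the root. Without the divisors, the sum is a Taylor coefficient of the analytic solution of $\varrho=\mathcal F(t,\varrho)$, and so is at most $C^{|\beta|}$.

Fix a tree and $\varepsilon\le1$, and mark the lines whose index $\beta'$ satisfies $|\omega\cdot q(\beta')|<\varepsilon$. The marked lines form a forest. Assign to each of them the nodes of its subtree that belong to no smaller marked subtree; these sets of nodes are disjoint. Suppose that a marked line has at most one child in the forest. Then its nodes have a total index $\beta''\ne0$ with $|\omega\cdot q(\beta'')|<2\varepsilon$. Since $\mathcal K\subset\N^d\setminus\{0\}$, we have $q(\beta'')\ne0$, and \eqref{eq:dio} gives $|\beta''|\ge c\varepsilon^{-1/\nu}$. The other marked lines are no more numerous than the leaves of the forest. So at most $C|\beta|\varepsilon^{1/\nu}$ lines are marked. Taking $\varepsilon=2^{-i}$, we bound the product of the divisors by $\prod_{i\ge0}4^{C|\beta|2^{-i/\nu}}\le C^{|\beta|}$.
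\end{proof}

\end{document}
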